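\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\divv}{\mathrm{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Ds}{D_{\mathrm{st}}}
\newcommand{\Dd}{D_{\mathrm{dyn}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}

\title[Semi-discrete JKO schemes with general mobilities]{Semi-discrete JKO schemes with general mobilities: convergence for the static and the dynamic transport cost}
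\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garc\'ia Trillos and Morales interpreted a system of reaction-diffusion equations as a gradient flow of the relative entropy on $\R^d\times\G$, where $\G$ is a finite weighted graph. They proved subsequential convergence of a minimizing movement scheme with a static transport cost, for a mobility that is independent of the mass and for initial data comparable to the equilibrium, and they asked about general mobilities. We prove strong convergence along subsequences for general mobilities, all initial data of finite entropy, and locally bounded potentials. We do so for the static cost and, when the mobility is concave, for the Riemannian-like distance itself. Concavity turns out to be necessary: without it the scheme for this distance can fail to converge to the formal gradient flow. We also prove uniqueness theorems, which give convergence of the whole family, uniformly for $t\in[0,\infty)$. For the original scheme this requires no further hypothesis. For smooth data the static scheme converges in $L^1$ with order one.
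\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite set $\G$ with symmetric weights $K\geq0$, and a potential $V:\R^d\times\G\to\R$. This paper is about the variational approximation of the system
\begin{equation}\label{eq:PDE}
\partial_tf_g=\divv_x\big(e^{-V_g}\nabla_xu_g\big)+\sum_{g'\in\G}\big[\log u_{g'}-\log u_g\big]K(g,g')\,\theta_{x,g,g'}(f_g,f_{g'}),\qquad u:=fe^{V}.
\end{equation}
The unknown is a probability density on $\R^d\times\G$, and $f_g=f(\cdot,g)$. For smooth $V$ the first term on the right is $\Delta_xf_g+\divv_x(f_g\nabla_xV_g)$. The \emph{mobility} $\theta$ governs the exchange of mass between the fibers $\R^d\times\{g\}$.

Motivated by neural architecture search, Garc\'ia Trillos and Morales \cite{GM} attached two transport problems to \eqref{eq:PDE}. The first is dynamic. It defines a distance for which \eqref{eq:PDE} is, formally, the gradient flow of the relative entropy. The second is static, and serves as the cost in a minimizing movement (JKO) scheme. Their main result \cite[Theorem 2.14]{GM} concerns the mobility $\theta=e^{-W(x)}$. It states that a subsequence of the static scheme converges in $L^2(0,T;L^2_{loc})$ to a weak solution of \eqref{eq:PDE}, provided that $V$ is differentiable, $W$ satisfies Sobolev and moment conditions, and
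\begin{equation}\label{eq:old}
\lambda e^{-V}\leq f_0\leq\Lambda e^{-V},\qquad \lambda'e^{-W}\leq e^{-V}\leq\Lambda'e^{-W},\qquad \sum_g\int|\nabla_xV_g|^2e^{-V_g}dx<\infty
\end{equation}
with positive constants. Mobilities that depend on the mass, among them the one that makes \eqref{eq:PDE} linear, are left as an open problem in \cite[Section 7]{GM}.

We improve this result in four ways.
\begin{enumerate}
\item We remove all the conditions in \eqref{eq:old} and the regularity assumptions, and we allow general mobilities. The convergence holds in $L^1$, locally uniformly in time, and the entropies converge (Theorem \ref{thm:main}).
\item The same theorem covers the scheme driven by the dynamic distance, for concave mobilities. Already on a graph with two nodes, concavity is necessary (Theorem \ref{thm:concave}).
\item We prove uniqueness for \eqref{eq:PDE} for a class of mobilities that includes the usual means (Theorem \ref{thm:unique}). In particular, for the scheme of \cite{GM} and any datum of finite entropy, the whole family converges uniformly on $[0,\infty)$ (Corollary \ref{cor:GM}).
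\item For smooth data the error of the static scheme is $O(\tau)$ in $L^1$ (Theorem \ref{thm:rate}).
\end{enumerate}

\subsection{Background: minimizing movements with transport and reaction}
Jordan, Kinderlehrer and Otto \cite{JKO} obtained the Fokker--Planck equation as the limit of a minimizing movement scheme in the Wasserstein distance. The dynamic form of this distance \cite{BB} was adapted to graphs in \cite{CHLZ,Maas,Mielke}, and Mielke \cite{Mielke} found the formal gradient structure of reaction-diffusion systems. Distances on $\R^d\times\G$ also appear under the name of vector valued optimal transport \cite{CGT}. Craig, Garc\'ia Trillos and Nikoli\'c \cite{CGN} proved that for concave mobilities the dynamic distance has minimizing paths, and compared it with static distances; they derive its gradient flows heuristically. We know of no earlier convergence theorem for the JKO scheme in this distance. For scalar equations and the Hellinger--Kantorovich distance, see \cite{Fl,GaMo}.

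Our proof follows De Giorgi's energy-dissipation method \cite{AGS}, which calls for a chain rule and for a lower bound on the slope of the entropy. Chain rules for reaction-diffusion systems with a different, non-quadratic, gradient structure are proved in \cite{HMS,St}. Ours allows a weight $e^{-V}$ that is only measurable. The slope bound is the main difficulty. Without \eqref{eq:old}, a static step can create mass by exchange alone at points where the transport gives no control on the gradient. We show that the relevant set has measure $o(\tau)$, and we take difference quotients at a scale between this measure and $\tau$. For the dynamic distance we use a diffusion flow as a competitor, an idea from the theory of metric measure spaces \cite{AGS2}, while a small reserve of mass stays in place to carry out the exchange. The error estimate rests on the $L^1$-contraction principle of Jacobs, Kim and Tong \cite{JKT}.

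\subsection{Outline}
Section \ref{sec:setting} contains the definitions and the main results. In section \ref{sec:weak} we prove the chain rule and deduce properties of weak solutions, including uniqueness. Section \ref{sec:static} studies one step of the static scheme, and section \ref{sec:conv} proves its convergence. Section \ref{sec:dyn} treats the dynamic distance, and section \ref{sec:rate} the error estimate. Section \ref{sec:summary} lists what remains open.

\textbf{Note:} The exchange term in \cite[(1.1)]{GM} is printed with the opposite sign; the sign in \eqref{eq:PDE} is the one that dissipates the entropy. We count each fiber and each edge once in both costs, which is the normalization that leads to \eqref{eq:PDE}.

\section{Semi-discrete transport costs and gradient flows}\label{sec:setting}

\subsection{Graph operators, mobilities and entropy}
Let $\mathsf E$ contain one oriented edge $e=(g,g')$ for each unordered pair of distinct nodes with $K(g,g')>0$. The graph is assumed connected only where we say so. We set $\nabla_\G\phi(e)=\phi(g')-\phi(g)$ and define $\divv_\G$ by $\sum_g\phi\,\divv_\G J=-\sum_eJ\,\nabla_\G\phi$. An integral with no domain and no fixed node or edge is taken over $\R^d\times\G$ or $\R^d\times\mathsf E$. The symbol $\wto$ denotes weak convergence, in $L^1$ unless stated otherwise.

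\begin{assumption}\label{ass}
The potential $V$ is Borel and locally bounded, and $m:=e^{-V}$ is integrable. Adding a constant to $V$, we take $\int m=1$. The mobility $\theta_{x,g,g'}(a,b)=\theta_{x,g',g}(b,a)$ is Borel in $x$, continuous in $(a,b)\in[0,\infty)^2$, and positive for $a,b>0$. For every ball $B$ there are $w_B\in L^1(B)$ and $C_B$ such that $\theta_{x,g,g'}(a,b)\leq w_B(x)+C_B(a+b)$ for $x\in B$.
\end{assumption}

This assumption is in force throughout. ``Homogeneous'' will mean positively homogeneous of degree one in $(a,b)$. For the dynamic distance we also use the condition
\begin{itemize}
\item[(C)] $\theta$ is independent of $(a,b)$, or it is continuous in $(x,a,b)$, homogeneous, and concave in $(a,b)$.
\end{itemize}
A mobility satisfying (C) is nondecreasing in $a$ and $b$, because it is concave and nonnegative.

For a probability density $f=um$ and $e=(g,g')$, let $\kappa(f)(x,e):=K(g,g')\theta_{x,g,g'}(f_g(x),f_{g'}(x))$, and
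\[
\EE(f):=\int f\log u\geq0,\qquad \I_x(f):=4\int|\nabla_x\sqrt u|^2m,\qquad \I(f):=\I_x(f)+\int|\nabla_\G\log u|^2\kappa(f).
\]
Here $\I_x(f)=\infty$ unless $\sqrt u\in W^{1,2}_{loc}$. We put $\nabla_x\log u=2\nabla_x\sqrt u/\sqrt u$ on $\{u>0\}$, and $0$ elsewhere. We take $\nabla_\G\log u$ to be $0$ if $u$ vanishes at both ends of the edge, and $\pm\infty$ if it vanishes at exactly one, and we agree that $0\cdot\infty=0$. With these conventions $k\,|\log a-\log b|^2$ is lower semicontinuous in $(k,a,b)\in[0,\infty)^3$.

\subsection{The two costs and the scheme}
\textbf{Static cost.} For probability densities $f,\sigma$, let
\begin{equation}\label{eq:static}
\Ds(f,\sigma)^2:=\inf\Big\{\sum_g\int|x-y|^2d\gamma_g(x,y)+\int h^2\kappa(f)\Big\}.
\end{equation}
The infimum is over functions $h$ on $\R^d\times\mathsf E$ and positive measures $\gamma_g$ with first marginal $f_g$ and second marginal $\bar f_g$, where
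\[
\sigma=\bar f-\divv_\G\big(h\kappa(f)\big).
\]
For $\theta=e^{-W}$, the function $\Ds^2/(2\tau)$ is the cost $\mathcal A^{\G,W,\tau}$ of \cite{GM}, whose exchange map is our $h/\tau$. For other mobilities we have simply evaluated $\theta$ at the starting density.

\textbf{Dynamic distance.} For $\mu=f\,dx$ let $\hat\mu=\kappa(f)\,dx$. If $\theta$ is independent of the mass, this defines $\hat\mu$ for every probability measure $\mu$. If $\theta$ is homogeneous, it extends as $\hat\mu=\kappa(d\mu/d\bar\mu)\bar\mu$ with $\bar\mu=\sum_g\mu_g$. A \emph{path} on $[0,T]$ is a narrowly continuous curve of probability measures $\mu_t$, together with Borel fields $v_t,h_t$, such that
\[
\KK(t):=\int|v_t|^2d\mu_t+\int h_t^2\,d\hat\mu_t
\]
is integrable on $(0,T)$ and, in the sense of distributions in $t$,
\begin{equation}\label{eq:CE}
\frac d{dt}\int\zeta\,d\mu_t=\int\nabla_x\zeta\cdot v_t\,d\mu_t+\int\nabla_\G\zeta\,h_t\,d\hat\mu_t\qquad\text{for all }\zeta\in C_c^\infty(\R^d\times\G).
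\end{equation}
As in \cite{GM,CGN}, $\Dd(f,\sigma)^2$ is the infimum of $\int_0^1\KK\,dt$ over paths on $[0,1]$ from $f$ to $\sigma$. Rescaling time gives $\Dd(\mu_0,\mu_T)^2\leq T\int_0^T\KK\,dt$, and concatenation then gives the triangle inequality.

Either cost may be infinite. By Cauchy--Schwarz and Assumption \ref{ass}, both satisfy
\begin{equation}\label{eq:test}
\Big|\int\zeta\,(\sigma-f)\Big|\leq C_\zeta D(f,\sigma)\qquad\text{for }\zeta\in C_c^\infty(\R^d\times\G).
\end{equation}

\textbf{The scheme.} Let $D$ be one of the two costs. An \emph{$r$-step from $f$} is a minimizer of
\[
\sigma\longmapsto\EE(\sigma)+\frac1{2r}D(f,\sigma)^2
\]
among probability densities. Given $f_0$ and $\tau>0$, we put $f_0^\tau=f_0$ and let $f^\tau_{n+1}$ be a $\tau$-step from $f_n^\tau$. We set $f^\tau(0)=f_0$ and $f^\tau(t)=f_{n+1}^\tau$ for $t\in(n\tau,(n+1)\tau]$. No moments are required. If $f_0$ has a finite second moment, as in \cite{GM}, then so does every competitor of finite cost.

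\begin{definition}
A \emph{weak solution} of \eqref{eq:PDE} is a curve of probability densities $f(t)=u(t)m$, $t\geq0$, with $\EE(f(0))<\infty$, such that for every $T$ we have $\int_0^T\I(f)\,dt<\infty$ and $(f,-\nabla_x\log u,-\nabla_\G\log u)$ is a path on $[0,T]$. It is \emph{positive} if $f(t)>0$ a.e.\ for every $t>0$.
\end{definition}

For positive solutions the conventions about $\log0$ play no role.

\subsection{Main results}

\begin{theorem}\label{thm:main}\textbf{(Convergence)}
Let $\EE(f_0)<\infty$. Let $D=\Ds$, or let $D=\Dd$ and assume (C). Then every step exists and is unique, and the following hold.
\begin{itemize}
\item[i.] Every sequence $\tau\downarrow0$ has a subsequence along which, for all $T<\infty$,
\begin{equation}\label{eq:conv}
\sup_{0\leq t<T}\Big(\|f^\tau(t)-f(t)\|_{L^1}+\big|\EE(f^\tau(t))-\EE(f(t))\big|\Big)\longrightarrow0,
\end{equation}
where $f\in C([0,\infty);L^1)$ is a weak solution of \eqref{eq:PDE} with $f(0)=f_0$.
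\item[ii.] The limit $f$ is positive in each of these cases:
\begin{itemize}
\item[a)] $f_0$ gives positive mass to every fiber;
\item[b)] the graph is connected and $\theta_{x,g,g'}(a,0)>0$ for $a>0$;
\item[c)] the graph is connected, $D=\Dd$, and $\theta_{x,g,g'}(1,b)\log^2b\to\infty$ as $b\downarrow0$, for all $x,g,g'$.
\end{itemize}
\item[iii.] If the graph is connected and $f$ is positive, then $\EE(f(t))\to0$ as $t\to\infty$, and \eqref{eq:conv} holds with $T=\infty$.
\end{itemize}
\end{theorem}

For uniqueness, we write the flux into $(x,g)$ from $(x,g')$, at densities $a,b>0$, as
\[
R(a,b)=R_{x,g,g'}(a,b):=K(g,g')\,\theta_{x,g,g'}(a,b)\Big[\log\frac ba+V_{g'}(x)-V_g(x)\Big]=-R_{x,g',g}(b,a).
\]

\begin{theorem}\label{thm:unique}\textbf{(Uniqueness)}
There is at most one positive weak solution with datum $f_0$ if one of the following holds for all $x$ and all adjacent $g,g'$, with uniform constants.
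\begin{itemize}
\item[(U1)] The function $a\mapsto R(a,b)-La$ is nonincreasing for every $b$.
\item[(U2)] $R$ is homogeneous and $C^1$ in $(a,b)$, $R(a,b)\geq-La$, and for some $\alpha<1$,
\[a\,\partial_aR\leq\alpha R+La\big(1+\log(b/a)\big)\qquad\text{whenever }a\leq b.\]
\item[(U3)] $\theta$ is homogeneous and nondecreasing in $a$ and $b$, $\theta_{x,g,g'}(m_g,m_{g'})\leq Lm_g$, and $\lambda m\leq f_0\leq\Lambda m$ with $\lambda>0$.
\end{itemize}
If, in addition, one of the cases of Theorem \ref{thm:main}.ii applies, then \eqref{eq:conv} holds for the whole family $\tau\downarrow0$.
\end{theorem}

A mobility that is independent of the mass satisfies (C), and (U1) with $L=0$. On a connected graph all its weak solutions are positive (Proposition \ref{prop:weak}). In the setting of \cite{GM} we therefore obtain the following.

\begin{corollary}\label{cor:GM}
Let the graph be connected, $V\in L^\infty_{loc}$, $e^{-V}\in L^1$, and $\theta=e^{-W}\in L^1_{loc}$. For every $f_0$ with $\EE(f_0)<\infty$ the system \eqref{eq:PDE} has exactly one weak solution. Both schemes converge to it as $\tau\downarrow0$, in the sense of \eqref{eq:conv} with $T=\infty$.
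\end{corollary}

Under the hypotheses of \cite{GM} the static iterates stay below $\Lambda m$ \cite[Proposition 5.3]{GM}, so they also converge in $L^2_{loc}$, uniformly in time.

\begin{example}
Let $\theta_{\log}(a,b)=(a-b)/(\log a-\log b)$. The mobility $\theta_{\log}(ae^{V_g},be^{V_{g'}})$ of \cite[Example 2.12]{GM} gives the linear flux $R=K(u_{g'}-u_g)$, so (U1) holds with $L=0$. If $V$ is continuous and the graph is connected, case c) applies. The dynamic scheme then converges, uniformly on $[0,\infty)$, for every datum of finite entropy, even one carried by a single fiber.
\end{example}

\begin{example}\label{ex:means}
Suppose that the differences $V_g-V_{g'}$ are bounded. Let $\theta$ be $\theta_{\log}(a,b)$, or a power mean $((a^q+b^q)/2)^{1/q}$ with $q\in\R$, read as $\sqrt{ab}$ for $q=0$. Then (U1) or (U2) holds.

To see this, put $y=\log(b/a)$ and $\epsilon=a\partial_a\theta/\theta\in[0,1]$, so that $a\partial_aR=\epsilon R-K\theta$. If $q>0$, then $\epsilon=1/(1+e^{qy})$. Thus $\partial_aR$ is positive only for $y$ in a bounded set, and (U1) follows. In the other cases $\theta\leq\theta_{\log}$, which gives $R\geq-La$. For $a\leq b$ we have $\epsilon\leq1/2$ for the logarithmic and geometric means, and $|R|\leq Ca(1+y)$ for $q<0$. Hence (U2) holds with $\alpha=1/2$.
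\end{example}

\begin{remark}
Some hypothesis is needed in Theorem \ref{thm:main}.ii: if $\theta(a,0)=0$, the static scheme never fills an empty fiber. Positivity is also needed in Theorem \ref{thm:unique}. For two nodes with equal potentials and $\theta=\sqrt{ab}$, the functions $u=(2-b(t),b(t))$ solve \eqref{eq:PDE} when $\dot b=K\sqrt{b(2-b)}\log\frac{2-b}b$. This equation has more than one solution with $b(0)=0$.
\end{remark}

The assumptions of \cite{GM} allow mobilities that are not concave, such as $\sqrt{(a^2+b^2)/2}$. For these the formal Riemannian calculus does not predict the limit of the dynamic scheme.

\begin{theorem}\label{thm:concave}\textbf{(Concavity is necessary)}
Let $\G=\{1,2\}$, $K(1,2)=1$ and $V(x,g)=|x|^4+\mathrm{const}$. Let $\theta=\theta(a,b)$ be symmetric, homogeneous and nondecreasing. Then the steps of the dynamic scheme exist. If $\theta$ is concave, the scheme converges to the unique weak solution of \eqref{eq:PDE} for every $f_0$ with $\log(f_0/m)$ bounded. If $\theta$ is not concave, there is such an $f_0$ for which no subsequence satisfies $f^\tau(t)\wto f(t)$ for all $t$, where $f$ is the unique weak solution.
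\end{theorem}

Finally, let $C_b^\infty$ denote the smooth functions that are bounded together with each derivative.

\begin{theorem}\label{thm:rate}\textbf{(First order error estimate)}
Suppose that $\nabla_x^2V_g$, $V_g-V_{g'}$ and $\log(f_0/m)$ belong to $C_b^\infty$, and that $\int|\nabla_xV|^2m<\infty$. Let $\theta=e^{-W}$ with $W-V_g\in C_b^\infty$, or let $\theta=\theta(a,b)$ be homogeneous, nondecreasing, and smooth on $(0,\infty)^2$. Then, for every $T<\infty$ and all small $\tau$, the static scheme satisfies
\[
\sup_{0\leq t\leq T}\|f^\tau(t)-f(t)\|_{L^1}\leq C_T\,\tau .
\]
\end{theorem}

Since $f^\tau$ is piecewise constant, the left side cannot be $o(\tau)$ unless $f$ is constant on $[0,T]$.

\section{The chain rule and properties of weak solutions}\label{sec:weak}

We will use three standard facts.
\begin{itemize}
\item[(F1)] Sublevel sets of $\EE$ are weakly compact in $L^1$. If $f^k\wto f$ and $\EE(f^k)\to\EE(f)<\infty$, then $f^k\to f$ in $L^1$. Indeed, Pinsker's inequality gives $\frac14\|f^k-f\|_{L^1}^2\leq\EE(f^k)+\EE(f)-2\EE(\frac{f^k+f}2)$.
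\item[(F2)] Sets on which $\EE+\I_x$ is bounded are precompact in $L^1$, by Rellich's theorem for $\sqrt u$ and (F1). The functionals $\I_x$ and $\I$ are lower semicontinuous in $L^1$; for the exchange part this is Fatou's lemma.
\item[(F3)] The map $f\mapsto\kappa(f)$ is continuous from $L^1$ to $L^1_{loc}$. On a sublevel set of $\EE$, the functions $\kappa(f)$ are uniformly integrable on each ball.
\end{itemize}

\subsection{The chain rule}
Call $\Phi\in C^2([0,\infty)^N)$ \emph{admissible} if $|\nabla\Phi(z)|$ and $(1+|z|)|\nabla^2\Phi(z)|$ are bounded.

\begin{lemma}\label{lem:chain}\textbf{(Chain rule)}
For $i=1,\dots,N$ let $(f^i,v^i,h^i)$ be paths of densities $f^i=u^im$ with $\int_0^T\I_x(f^i)\,dt<\infty$. Write $\mathbf u=(u^1,\dots,u^N)$. If $\Phi$ is admissible, $\chi\in C_c^\infty(\R^d)$ and $0\leq s\leq t\leq T$, then
\begin{equation}\label{eq:chain}
\Big[\int\chi\,\Phi(\mathbf u)\,m\Big]_s^t=\sum_i\int_s^t\Big(\int\nabla_x\big(\chi\,\partial_i\Phi(\mathbf u)\big)\cdot v^if^i+\int\chi\,\nabla_\G\big(\partial_i\Phi(\mathbf u)\big)\,h^i\kappa(f^i)\Big).
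\end{equation}
\end{lemma}

\begin{proof}
\textbf{1.} Let $\varrho_\veps$ be a mollifier, supported in $B_\veps$, whose profile is the square of a smooth function. Then $|\nabla\varrho_\veps|\leq C\veps^{-1-d/2}\sqrt{\varrho_\veps}$. Dropping the index $i$, put
\[
m_\veps=m*\varrho_\veps,\qquad u_\veps=(f*\varrho_\veps)/m_\veps,\qquad j_\veps=(vf)*\varrho_\veps,\qquad J_\veps=(h\kappa(f))*\varrho_\veps .
\]
By \eqref{eq:CE}, $m_\veps\partial_tu_\veps=-\divv_xj_\veps-\divv_\G J_\veps$, so \eqref{eq:chain} holds for the regularized quantities. As $\veps\to0$ we have $u_\veps(t)\to u(t)$ in $L^1_{loc}$ for every $t$. The fluxes converge in $L^1((0,T)\times B)$ for each ball $B$. Since $\nabla\Phi$ is bounded, all terms converge except possibly the integrals of
\begin{equation}\label{eq:hard}
\chi\,\partial_{ik}\Phi(\mathbf u_\veps)\,\nabla_xu^k_\veps\cdot j_\veps^i .
\end{equation}

\textbf{2.} Fix a fiber and a time at which $\I_x$ is finite. We have
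\begin{equation}\label{eq:grad}
m_\veps(x)\nabla u_\veps(x)=\int\nabla\varrho_\veps(x-y)\,m(y)\big(u(y)-u_\veps(x)\big)dy .
\end{equation}
Almost every $x$ is a Lebesgue point of $m$. Since $u\in W^{1,1}_{loc}$, almost every $x$ also satisfies
\[\fint_{B_\veps(x)}|u(y)-u(x)-\nabla u(x)\cdot(y-x)|\,dy=o(\veps);\]
see \cite[Section 6.1]{EG}. At such points $u_\veps(x)-u(x)=O(\veps)$, and the right side of \eqref{eq:grad} tends to $m(x)\nabla u(x)$. Hence \eqref{eq:hard} converges a.e.\ to the expected limit.

\textbf{3.} Near the support of $\chi$, the weight $m$ is bounded above and away from zero. Let $c$ be the mean of $\sqrt u$ on $B_\veps(x)$. The triangle inequality in $L^2$ of the probability measure $\varrho_\veps(x-y)m(y)dy/m_\veps(x)$ gives $|\sqrt{u_\veps(x)}-c|^2\leq C\fint_{B_\veps(x)}|\sqrt u-c|^2$. Factor $u(y)-u_\veps(x)$ in \eqref{eq:grad} as a difference of squares. The Cauchy--Schwarz and Poincar\'e inequalities yield
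\[
|\nabla u_\veps(x)|^2\leq\frac{Cu_\veps(x)}{\veps^2}\fint_{B_\veps(x)}\big|\sqrt u-\sqrt{u_\veps(x)}\big|^2\leq Cu_\veps(x)\fint_{B_\veps(x)}|\nabla\sqrt u|^2 .
\]
Also $|j_\veps|^2\leq Cu_\veps\,(|v|^2f)*\varrho_\veps$. By admissibility, \eqref{eq:hard} is bounded in absolute value by
\[
C\fint_{B_\veps(x)}|\nabla\sqrt{u^k}|^2+C\,(|v^i|^2f^i)*\varrho_\veps ,
\]
which converges in $L^1((0,T)\times\operatorname{supp}\chi)$. The generalized dominated convergence theorem finishes the proof.
\end{proof}

By \emph{removing the cutoff} we mean taking $\chi(x/n)$ with $0\leq\chi\leq1$, $\chi=1$ near $0$, and $n\to\infty$. The term of \eqref{eq:chain} that contains $\nabla\chi$ is then at most $C\|\nabla\Phi\|_\infty/n$.

\begin{corollary}\label{cor:chain}
If $(f,v,h)$ is a path of densities with $\EE(f(0))+\int_0^T\I(f)\,dt<\infty$, then
\begin{multline}\label{eq:EDP}
\EE(f(T))+\frac12\int_0^T\big(\KK+\I(f)\big)dt-\EE(f(0))\\=\frac12\int_0^T\Big(\int|v+\nabla_x\log u|^2f+\int|h+\nabla_\G\log u|^2\kappa(f)\Big)dt .
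\end{multline}
\end{corollary}

\begin{proof}
Choose smooth $H_n$ with $H_n(0)=0$, with $H_n'$ compactly supported, and with $0\leq H_n'\uparrow1$. The functions $\Phi_n(z)=\int_1^zH_n(\log s)\,ds$ are admissible and increase to $z\log z-z+1$. Moreover $|\nabla_x\Phi_n'(u)|\leq|\nabla_x\log u|$ and $|\nabla_\G\Phi_n'(u)|\leq|\nabla_\G\log u|$. We may therefore remove the cutoff in \eqref{eq:chain} and let $n\to\infty$. The result is
\[
\EE(f(T))-\EE(f(0))=\int_0^T\Big(\int\nabla_x\log u\cdot vf+\int\nabla_\G\log u\;h\kappa(f)\Big)dt,
\]
which is \eqref{eq:EDP}.
\end{proof}

\subsection{Positivity and long time behavior}

\begin{proposition}\label{prop:weak}
Let $f=um$ be a weak solution.
\begin{itemize}
\item[i.] $\EE(f(t))+\int_0^t\I(f)=\EE(f(0))$ for all $t$, and $f\in C([0,\infty);L^1)$.
\item[ii.] For every continuous convex $\Phi\geq0$, the function $t\mapsto\int\Phi(u(t))m$ is nonincreasing. In particular, bounds $\lambda\leq u\leq\Lambda$ are preserved.
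\item[iii.] $f$ is positive if $f(0)$ gives positive mass to every fiber. It is also positive if the graph is connected and
\begin{equation}\label{eq:fill}
\{f_g(t)=0\}=\{f_{g'}(t)=0\}\text{ up to null sets, for a.e.\ $t$ and all }(g,g')\in\mathsf E .
\end{equation}
Condition \eqref{eq:fill} holds whenever $\theta_{x,g,g'}(a,0)>0$ for $a>0$.
\item[iv.] If $f$ is positive and the graph is connected, then $\EE(f(t))\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{1.} Item i follows from Corollary \ref{cor:chain} and (F1). For admissible convex $\Phi$, the exchange term in \eqref{eq:chain} is nonpositive. Removing the cutoff gives
\begin{equation}\label{eq:Phi}
\int\Phi(u(t))m+\int_s^t\!\!\int\Phi''(u)|\nabla_xu|^2m\leq\int\Phi(u(s))m .
\end{equation}
A maximum of finitely many affine functions is a uniform limit of admissible convex functions, and a continuous convex function is an increasing limit of such maxima. This proves ii.

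\textbf{2.} We use the logarithmic test function of Nash and Moser. With $\Phi(z)=-\log(z+\veps)$, inequality \eqref{eq:Phi} gives $\int_0^T\!\int|\nabla_x\log(u+\veps)|^2m\leq\log(1+1/\veps)$. The functions $\log(u+\veps)/\log\veps$ converge to $\one_{\{u=0\}}$ in $L^1_{loc}$, and their spatial gradients tend to zero. So, for a.e.\ $t$, each $f_g(t)$ is either a.e.\ zero or a.e.\ positive.

Under either hypothesis of iii it follows that $f(t)>0$ a.e., for almost all small $t$. In the first case we use the continuity of the masses of the fibers. Item ii with $\Phi=(1-nz)_+$ and $n\to\infty$ shows that $\int_{\{u(t)=0\}}m$ is nonincreasing, so $f$ is positive. The last assertion of iii holds because $\I(f(t))<\infty$ for a.e.\ $t$.

\textbf{3.} By i and (F2) there are $t_k\to\infty$ with $f(t_k)\to u_\infty m$ in $L^1$ and $\I(u_\infty m)=0$. By ii, $\int(1-nu_\infty)_+m\leq\int(1-nu(1))_+m\to0$ as $n\to\infty$, so $u_\infty>0$. Then $u_\infty$ is constant on fibers and across edges, and $u_\infty=1$. Item ii with $\Phi=(z\log z-n)_+$ shows that $u(t)\log u(t)$ is uniformly integrable with respect to $m$. Hence $\EE(f(t_k))\to0$, and iv follows by monotonicity.
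\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}
Let $f,\tilde f$ be positive weak solutions with the same datum. We apply Lemma \ref{lem:chain} to $\mathbf u=(u,\tilde u)$ with convex functions $\Phi$. The terms that contain $\nabla^2\Phi$ then have a nonpositive sum, and we discard them. On an edge $(g,g')$ we write $R=R(f_g,f_{g'})$ and $\tilde R=R(\tilde f_g,\tilde f_{g'})$. Put $\ell(z)=1+z_1+z_2$.

\textbf{1. Condition (U1).} Take $\Phi(z)=((z_1-z_2)^2+\delta^2\ell^2)^{1/2}$ and let $\delta\to0$ with the cutoff fixed. The gradients of these functions are uniformly bounded. With $\varsigma=\operatorname{sgn}(f-\tilde f)$, an edge contributes in the limit the integral of $\chi(\varsigma_g-\varsigma_{g'})(R-\tilde R)$.

By antisymmetry, $R(a,b)+Lb$ is nondecreasing in $b$. If $\varsigma_g>\varsigma_{g'}$, then $f_g\geq\tilde f_g$ and $f_{g'}\leq\tilde f_{g'}$, so
\[R-\tilde R\leq L|f_g-\tilde f_g|+L|f_{g'}-\tilde f_{g'}|.\]
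The case $\varsigma_g<\varsigma_{g'}$ is symmetric. Removing the cutoff, we get $\|f(t)-\tilde f(t)\|_{L^1}\leq2L|\G|\int_0^t\|f-\tilde f\|_{L^1}$. Thus $f=\tilde f$.

\textbf{2. Condition (U3).} Both solutions stay between $\lambda m$ and $\Lambda m$. The function $\theta$ is nondecreasing in $a$, while $\theta(a,b)/a=\theta(1,b/a)$ is nonincreasing in $a$. Hence $\theta$ is locally Lipschitz, and $0\leq\partial_a\theta\leq\theta/a\leq L\Lambda/\lambda$ on $[\lambda m_g,\Lambda m_g]\times[\lambda m_{g'},\Lambda m_{g'}]$. There $\partial_aR\leq KL(\Lambda/\lambda)\log(\Lambda/\lambda)$, and Step 1 applies.

\textbf{3. Condition (U2): the functional.} Now $-La\leq R(a,b)\leq Lb$, so the fluxes are integrable on $\R^d$. Fix an even integer $p>1/(1-\alpha)$. We use Matusita's divergence, with integrand
\[
\Phi(z_1,z_2)=(z_1^{1/p}-z_2^{1/p})^p=z_2\,\phi(z_1/z_2),\qquad\phi'(q)=(1-q^{-1/p})^{p-1}.
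\]
It is convex, because $\phi'$ is increasing. The function $\Phi_\delta(z)=\Phi(z_1+\delta\ell,z_2+\delta\ell)$ is convex and admissible. Its partial derivatives are $\phi'(q_\delta)$ and $\phi'(1/q_\delta)$, up to a uniform error $O(\delta^{1/p})$. Here $q_\delta=(z_1+\delta\ell)/(z_2+\delta\ell)$ lies between $1$ and $z_1/z_2$.

Since $-1/q\leq\phi'(q)\leq1$, at the node $g$ we have $\phi'(q_\delta)R\leq|R|+L\tilde f_g$, and similarly for the other terms. We may thus remove the cutoff and then let $\delta\to0$ by Fatou's lemma. To state the outcome, put $w=f^{1/p}-\tilde f^{1/p}$ and $z(s)=\tilde f^{1/p}+sw$ for $s\in[0,1]$. On an edge $(g,g')$ let
\[
a=z_g^p,\quad b=z_{g'}^p,\quad\xi=w_g/z_g,\quad\eta=w_{g'}/z_{g'},\quad\Psi(s)=R(a,b)(\xi^{p-1}-\eta^{p-1}).
\]
Then
\begin{equation}\label{eq:Y}
Y(t):=\int w(t)^p\leq\int_0^t\!\!\int\big(\Psi(1)-\Psi(0)\big).
\end{equation}

\textbf{4. Condition (U2): the estimate.} Let $\beta=a\partial_aR$, so that $b\partial_bR=R-\beta$. Then
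\[
\Psi'=p\big(\beta\xi+(R-\beta)\eta\big)(\xi^{p-1}-\eta^{p-1})-(p-1)R\,(\xi^p-\eta^p).
\]
The function $\Psi$ is unchanged when $g$ and $g'$ are exchanged, so at a given $s$ we may assume $a\leq b$. The coefficient of $\beta$ is $p(\xi-\eta)(\xi^{p-1}-\eta^{p-1})\geq0$. Therefore (U2) gives
\[
\Psi'\leq R\,P(\xi,\eta)+Ca\big(1+\log(b/a)\big)(\xi^p+\eta^p),
\]
where $P$ is a fixed homogeneous polynomial of degree $p$. Its coefficient of $\xi^p$ is $p\alpha-(p-1)<0$, so $P\leq C\eta^p$ by Young's inequality. If $R\geq0$, then $RP\leq Cb\eta^p=Cw_{g'}^p$. If $R<0$, then $|R|\leq La$, and $RP$ is absorbed in the last term. Since $a(1+\log(b/a))\leq b$, we obtain
\[\Psi'\leq Cw_{g'}^p+C\big(1+\log(b/a)\big)w_g^p.\]

Let $M=\sum_g(f_g+\tilde f_g)$. We have $w^p\leq M$ and $\min(s,1-s)^pw^p\leq z^p\leq M$. Integration in $s$ gives, for every $\veps\in(0,1)$,
\[
\sum_e\big(\Psi(1)-\Psi(0)\big)\leq C\sum_gw_g^p\Big(1+\log\frac M{w_g^p}\Big)\leq C\sum_g\Big[\Big(1+\log\frac1\veps\Big)w_g^p+\veps M\Big].
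\]
By \eqref{eq:Y} and Gronwall's lemma, $Y(t)\leq Cte^{Ct}\veps^{1-Ct}$. Letting $\veps\to0$ gives $Y=0$ on $[0,1/(2C)]$, and we iterate.\qed

\section{Properties of JKO minimizers for the static cost}\label{sec:static}

In this section $D=\Ds$. The inequalities in the next lemma are versions of \cite[Proposition 5.2]{GM}, which follows \cite{FG}. We prove them without positivity assumptions.

\begin{lemma}\label{lem:VI}\textbf{(Existence and variational inequalities)}
If $\EE(f)<\infty$, there is a unique $r$-step $\sigma=um$ from $f$, and the infimum in \eqref{eq:static} is attained by a pair $(\gamma,h)$. Moreover:
\begin{itemize}
\item[i.] Almost everywhere on $\{\kappa(f)>0\}$, either $u$ vanishes at both ends of the edge, or it is positive at both and $h=-r\nabla_\G\log u$.
\item[ii.] For $\gamma_g$-a.e.\ $(x,y)$ and a.e.\ $z$,
\begin{equation}\label{eq:VI}
\log u_g(y)+\frac{|x-y|^2}{2r}\leq\log u_g(z)+\frac{|x-z|^2}{2r}.
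\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{1.} A minimizing sequence of triples $(\sigma,\gamma,h)$ has a subsequence that converges weakly in $L^1$, narrowly, and weakly in $L^2(\kappa(f))$, respectively. The constraints are linear and pass to the limit, and the functional is lower semicontinuous. It is convex, and strictly convex in $\sigma$. This gives existence and uniqueness.

\textbf{2.} With $\gamma$ fixed, the problem for $h$ is pointwise in $x$. For a rational number $q$ and an edge $e$, consider the set of $x$ where adding $q$ to $h(x,e)$ keeps $\sigma(x)\geq0$ and lowers the integrand. This set is null, for otherwise we could make the change on a bounded subset of it. Item i is the resulting first order condition. The case of exactly one vanishing endpoint is excluded because $z\log z$ has derivative $-\infty$ at $0$.

\textbf{3.} Suppose that \eqref{eq:VI} fails on a set $N$ of triples $(x,y,z)$ of positive $\gamma_g\otimes dz$ measure. Then $u_g(y)>0$ on $N$. Shrinking $N$, we may assume that it is bounded and that $|\log u_g(y)|$, $\bar f_g(y)$ and $u_g(z)$ are bounded on it. Let $\nu=(\gamma_g\otimes dz)|_N$, and denote its marginals by subscripts. Keep $h$ and replace $\gamma_g$ by $\gamma_g+\veps(\nu_{xz}-\nu_{xy})$. Then $\sigma_g$ becomes $\sigma_g+\veps(\nu_z-\nu_y)$. The measures $\nu_y,\nu_z$ have bounded densities, and the perturbation is admissible for small $\veps>0$. The right derivative of the functional at $\veps=0$ is
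\[
\int\Big(\log u_g(z)+\frac{|x-z|^2}{2r}-\log u_g(y)-\frac{|x-y|^2}{2r}\Big)d\nu\in[-\infty,0),
\]
which contradicts minimality.
\end{proof}

Let $p_g(y)$ be the conditional mean of $(x-y)/r$ given $y$ under $\gamma_g$, and let $S=D(f,\sigma)/r$. By Jensen's inequality,
\begin{equation}\label{eq:p}
\int|p|^2\bar f+r^{-2}\int h^2\kappa(f)\leq S^2 .
\end{equation}
Expanding the squares in \eqref{eq:VI} and averaging in $x$, we find that on each fiber
\begin{equation}\label{eq:support}
\log u(y+z)\geq\log u(y)+p(y)\cdot z-\frac{|z|^2}{2r}\qquad\text{for a.e.\ }y\in\{\bar f>0\}\text{ and a.e.\ }z .
\end{equation}
Where $\bar f$ is much smaller than $\sigma$, these inequalities say little about the gradient of $u$. The next result shows that this loss disappears in the limit.

\begin{proposition}\label{prop:slope}\textbf{(Asymptotic slope bound)}
Let $r_k\to0$, let $\sup_k\EE(f^k)<\infty$, and let $\sigma^k$ be the $r_k$-step from $f^k$. Suppose that $\sigma^k\wto f$ and that $S_k=D(f^k,\sigma^k)/r_k$ is bounded. Then $\sigma^k\to f$ in $L^1$. If also $f^k\to f$ in $L^1$, then $\I(f)\leq\liminf_kS_k^2$.
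\end{proposition}

\begin{proof}
We may pass to subsequences freely, and we assume that $S_k$ converges. Write $\sigma^k=u^km$ and $f=um$. Fix a fiber, a ball $B$ and $\delta>0$. Let $H$ be smooth and nondecreasing, with $H'$ compactly supported and $H=0$ on $[-\infty,\log\delta]$. Put $w^k=H(\log u^k)$ and
\[
Y_k=\{y\in B:u^k>\delta,\ \bar f^k\geq\sigma^k/2\},\qquad N_k=\{y\in B:u^k>\delta,\ \bar f^k<\sigma^k/2\}.
\]

\textbf{1. The exceptional set.} For $A\subset B$, the constraint and \eqref{eq:p} give
\begin{equation}\label{eq:close}
\int_A|\bar f^k-\sigma^k|\leq Cr_kS_k\Big(\int_{A\times\mathsf E}\kappa(f^k)\Big)^{1/2}.
\end{equation}
On $N_k$ the integrand on the left is bounded away from zero. So $|N_k|=O(r_k)$, and then $|N_k|=o(r_k)$ by \eqref{eq:close} and (F3). Choose $\ell_k>0$ with $\ell_k/r_k\to0$ and $|N_k|/\ell_k\to0$.

\textbf{2. Difference quotients.} On $Y_k$ the function $\bar f^k$ is bounded away from zero. Hence $p^k\one_{Y_k}$ and $q^k:=H'(\log u^k)p^k\one_{Y_k}$ are bounded in $L^2(B)$. We claim that for $|z|\leq\ell_k$,
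\begin{equation}\label{eq:dq}
w^k(\cdot+z)-w^k\geq q^k\cdot z-\ell_k\omega_k\quad\text{a.e.\ in }B,\qquad\omega_k:=C\Big(\frac{\ell_k}{r_k}+\ell_k|p^k|^2\one_{Y_k}+\frac{\one_{N_k}}{\ell_k}\Big).
\end{equation}
On $Y_k$ this follows from \eqref{eq:support} and Taylor's formula. On $N_k$ it holds because $H$ is bounded, and on $\{u^k\leq\delta\}$ because $w^k$ and $q^k$ vanish there. This proves \eqref{eq:dq} for a.e.\ $z$, and continuity of translations extends it to every $z$. By Step 1, $\omega_k\to0$ in $L^1(B)$.

\textbf{3. Compactness.} For $0\leq\chi\in C_c^1(B)$ and $|z|\leq\ell_k$,
\[
\int\chi\,|w^k(\cdot+z)-w^k|=2\int\chi\,\big(w^k(\cdot+z)-w^k\big)_-+\int\big(\chi(\cdot-z)-\chi\big)w^k\leq C\ell_k .
\]
Splitting a longer translation into such steps, we obtain $\|w^k(\cdot+z)-w^k\|_{L^1(B')}\leq C(|z|+\ell_k)$ for $B'\Subset B$ and small $z$. Since $B$ is arbitrary, $(w^k)$ is precompact in $L^1_{loc}$ by the Kolmogorov--Riesz theorem. Apply this to functions $H$ that are strictly increasing on $[-n,n]$, for $n=1,2,\dots$. A diagonal subsequence of $u^k$ then converges a.e.\ in $[0,\infty]$. Together with $\sigma^k\wto f$, Vitali's theorem gives $\sigma^k\to f$ in $L^1$.

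\textbf{4. The lower bound.} By \eqref{eq:p} and \eqref{eq:close} we may assume that $(\bar f^k)^{1/2}p^k\wto\xi$ in $L^2$, and that $\sigma^k$ and $\bar f^k$ converge to $f$ a.e. The functions $H'(\log u^k)(\bar f^k)^{-1/2}\one_{Y_k}$ converge boundedly a.e.\ in $B$. Hence $q^k\wto H'(\log u)f^{-1/2}\xi$ in $L^2(B)$, the limit being $0$ where $u\leq\delta$.

In \eqref{eq:dq} take $z$ equal to $\pm\ell_k$ times a coordinate vector, divide by $\ell_k$, and pass to the limit in distributions. The two signs give
\[
\nabla_xH(\log u)=H'(\log u)f^{-1/2}\xi .
\]
Now let $H'(s)\uparrow\frac12e^{s/2}$. Then $H(\log u)\uparrow\sqrt u$, and we find $4|\nabla_x\sqrt u|^2m\leq|\xi|^2$. Summing over the fibers gives $\I_x(f)\leq\liminf\int|p^k|^2\bar f^k$.

Finally, Lemma \ref{lem:VI}.i gives $|\nabla_\G\log u^k|^2\kappa(f^k)\leq r_k^{-2}(h^k)^2\kappa(f^k)$. If $f^k\to f$ in $L^1$, Fatou's lemma and \eqref{eq:p} complete the proof.
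\end{proof}

\section{Convergence of the JKO scheme: proof of Theorem \ref{thm:main} for the static cost}\label{sec:conv}

Limits in $\tau$ are taken along subsequences of the given sequence.

\textbf{1. De Giorgi's inequality.} We recall the argument from \cite[Section 3.1]{AGS}, which does not need a triangle inequality. Let $\sigma_r$ be an $r$-step from $f_n^\tau$, and let $E(r)\leq\EE(f_n^\tau)$ be the minimal value. The function $E$ is concave in $1/r$, hence locally Lipschitz. Comparison with the fixed competitor $\sigma_r$ shows that $E'(r)=-D(f_n^\tau,\sigma_r)^2/(2r^2)$ wherever $E$ is differentiable. For $t=n\tau+r$ with $0<r\leq\tau$, put
\[
\underline f^\tau(t)=f_n^\tau,\qquad\tilde f^\tau(t)=\sigma_r,\qquad S^\tau(t)=\frac{D(f_n^\tau,f_{n+1}^\tau)}\tau,\qquad\tilde S^\tau(t)=\frac{D(f_n^\tau,\sigma_r)}r .
\]
Integrating $E'$ and summing over $n$, we obtain for all $T$
\begin{equation}\label{eq:DG}
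\EE(f^\tau(T))+\frac12\int_0^T\big((S^\tau)^2+(\tilde S^\tau)^2\big)dt\leq\EE(f_0).
\end{equation}

\textbf{2. Weak compactness.} All the interpolants take values in the weakly compact set $\{\EE\leq\EE(f_0)\}$. By \eqref{eq:test} and \eqref{eq:DG},
\[\Big|\int\zeta\,\big(f^\tau(t)-f^\tau(s)\big)\Big|\leq C_\zeta(|t-s|+\tau)^{1/2}.\]
The Arzel\`a--Ascoli argument gives a subsequence and a weakly continuous curve $f$ with $f(0)=f_0$, such that $f^\tau(t_\tau)\wto f(t)$ whenever $t_\tau\to t$. Since $D(f_n^\tau,\sigma_r)^2\leq2\tau\EE(f_0)$, also $\tilde f^\tau(t)\wto f(t)$ for every $t>0$.

\textbf{3. Strong compactness and dissipation.} By Proposition \ref{prop:slope}, for all $t>0$ and $M$,
\[\|f^\tau(t)-f(t)\|_{L^1}\one_{\{S^\tau(t)\leq M\}}\to0.\]
The set $\{S^\tau>M\}$ has measure at most $2\EE(f_0)/M^2$. So $f^\tau\to f$ in $L^1(0,T;L^1)$ for every $T$, and the same holds for the time shift $\underline f^\tau$. Along a further subsequence, $\underline f^\tau(t)\to f(t)$ in $L^1$ for a.e.\ $t$. At such times Proposition \ref{prop:slope} gives
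\begin{equation}\label{eq:liminfI}
\I(f(t))\leq\liminf_\tau\tilde S^\tau(t)^2 .
\end{equation}

\textbf{4. The continuity equation.} Fix $T$. We claim that every subsequence has a further subsequence for which there is a path $(f,v,h)$ on $[0,T]$ with
\begin{equation}\label{eq:liminfK}
\int_0^T\KK\,dt\leq\liminf_\tau\int_0^T(S^\tau)^2dt .
\end{equation}
Let $\bar f_n,p_n,h_n$ be the objects of section \ref{sec:static} for the step from $f_n^\tau$. On $(n\tau,(n+1)\tau]$ put $\bar f^\tau=\bar f_n$, $\xi^\tau=-p_n\bar f_n^{1/2}$ and $\eta^\tau=h_n\kappa(f_n^\tau)^{1/2}/\tau$. By \eqref{eq:p}, $\|\xi^\tau\|_{L^2}^2+\|\eta^\tau\|_{L^2}^2\leq(S^\tau)^2$. Taylor's formula gives
\[
\int\zeta\,(f_{n+1}^\tau-f_n^\tau)=\tau\int\nabla_x\zeta\cdot\xi^\tau(\bar f^\tau)^{1/2}+\tau\int\nabla_\G\zeta\,\eta^\tau\kappa(\underline f^\tau)^{1/2}+O\big(\tau^2(S^\tau)^2\big),
\]
and the errors sum to $O(\tau)$. By Step 3, \eqref{eq:close} and (F3), we have $(\bar f^\tau)^{1/2}\to f^{1/2}$ and $\kappa(\underline f^\tau)^{1/2}\to\kappa(f)^{1/2}$ in $L^2(0,T;L^2_{loc})$. Let $(\xi,\eta)$ be a weak $L^2$ limit of $(\xi^\tau,\eta^\tau)$. The fields $v=\xi f^{-1/2}$ and $h=\eta\kappa(f)^{-1/2}$, set to zero where $f$ or $\kappa(f)$ vanishes, satisfy \eqref{eq:CE} and \eqref{eq:liminfK}.

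\textbf{5. Identification of the limit.} Apply Step 4 to a subsequence that realizes $\limsup_\tau\EE(f^\tau(T))$. From \eqref{eq:DG}--\eqref{eq:liminfK} and Fatou's lemma,
\[
\limsup_\tau\EE(f^\tau(T))+\frac12\int_0^T\big(\KK+\I(f)\big)dt\leq\EE(f_0).
\]
On the other hand $\EE(f(T))\leq\liminf_\tau\EE(f^\tau(T))$. Comparison with \eqref{eq:EDP} shows that the right side of \eqref{eq:EDP} vanishes and that $\EE(f^\tau(T))\to\EE(f(T))$. As $T$ is arbitrary, $f$ is a weak solution.

The functions $\EE(f^\tau(\cdot))$ are monotone and their limit is continuous, so they converge locally uniformly. By Step 2 and (F1), $f^\tau(t_\tau)\to f(t)$ in $L^1$ whenever $t_\tau\to t$. Since $f$ is continuous in $L^1$, this proves \eqref{eq:conv}.

\textbf{6. Positivity and large times.} Cases a) and b) of item ii follow from Proposition \ref{prop:weak}.iii. In the setting of item iii, $\EE(f(t))\to0$ by Proposition \ref{prop:weak}.iv. For $t\geq T$, Pinsker's inequality gives
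\[\tfrac12\|f^\tau(t)-m\|_{L^1}^2\leq\EE(f^\tau(t))\leq\EE(f^\tau(T))\to\EE(f(T)),\]
and the same bounds hold for $f$. Taking $T$ large proves iii.\qed

\section{The JKO scheme for the dynamic distance}\label{sec:dyn}

In this section $D=\Dd$. If $\sigma$ is an $r$-step from $f$ and $S=D(f,\sigma)/r$, minimality and the triangle inequality give
\begin{equation}\label{eq:metric}
\EE(\sigma)-\EE(\rho)\leq S\,D(\sigma,\rho)+\frac1{2r}D(\sigma,\rho)^2\qquad\text{for every density }\rho .
\end{equation}

\subsection{Concave mobilities}
Assume (C). The following compactness lemma is of a well known type; compare \cite{DNS,CGN}.

\begin{lemma}\label{lem:paths}
Let $(\mu^k,v^k,h^k)$ be paths on $[0,T]$ with a common initial measure and with $\int_0^T\KK^k\,dt\to A<\infty$. Then a subsequence of $\mu^k$ converges narrowly, at every time, to a curve $\mu$ that carries a path with $\int_0^T\KK\,dt\leq A$.
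\end{lemma}

\begin{proof}
By \eqref{eq:CE}, the functions $t\mapsto\int\zeta\,d\mu_t^k$ are uniformly H\"older continuous. The test functions $\chi(x/n)$, for which $\nabla_\G\zeta=0$, give uniform tightness. Hence a subsequence converges at every time to a narrowly continuous curve $\mu$.

For $0\leq\varphi\in C_c$ we have $\limsup\int\varphi\,d\hat\mu_t^k\leq\int\varphi\,d\hat\mu_t$. This is trivial if $\theta$ is independent of the mass. Otherwise we use Reshetnyak's theorem \cite[Theorem 2.38]{AFP}: the functional $\nu\mapsto\int F(x,d\nu/d|\nu|)\,d|\nu|$ is weak-$*$ lower semicontinuous if $F$ has values in $[0,\infty]$, is lower semicontinuous, and is convex and homogeneous in its second argument. We apply it to $F=\varphi(x)(C(a+b)-\theta_{x,g,g'}(a,b))$, with $C$ large and $F=\infty$ outside the quadrant.

Along a further subsequence, the fluxes $(v^k\mu^k_t\,dt,h^k\hat\mu_t^k\,dt)$ converge as Radon measures. By Cauchy--Schwarz and the previous paragraph, their limit acts on compactly supported continuous fields as a functional of norm at most $\sqrt A$ for the norm of $L^2(\mu_t\,dt)\times L^2(\hat\mu_t\,dt)$. Its Riesz representative is the required pair $(v,h)$.
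\end{proof}

It follows that minimizing paths exist and that $D(f,\cdot)$ is weakly lower semicontinuous. Taking convex combinations of curves and of their fluxes shows that $D(f,\cdot)^2$ is convex, because $\mu\mapsto\hat\mu$ is concave. By (F1) and the strict convexity of $\EE$, steps exist and are unique.

\begin{proposition}\label{prop:dynslope}\textbf{(Slope bound)}
Let $\EE(f)<\infty$, and let $\sigma=um$ be the $r$-step from $f$. Then $\{\sigma_g=0\}=\{\sigma_{g'}=0\}$ up to null sets for every edge, and $\I(\sigma)\leq S^2$.
\end{proposition}

\begin{proof}
\textbf{1.} Suppose that $\sigma_g>0=\sigma_{g'}$ on a set $A$ of positive measure. We may assume that $A$ is bounded, and that $\sigma_g$ and $1/\theta_{x,g,g'}(\sigma_g,\sigma_g)$ are bounded on $A$. For $s\in[0,1]$, move the mass $s^2\sigma_g\one_A/2$ from $g$ to $g'$. On $A$ the flux is $s\sigma_g$, and the mobility is at least $s^2\theta_{x,g,g'}(\sigma_g,\sigma_g)/2$. So the endpoint $\rho$ is at finite distance from $\sigma$.

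Now replace $\sigma$ by $(1-\veps)\sigma+\veps\rho$. By convexity, $D(f,\cdot)^2$ increases by at most $C\veps$. The entropy changes by at most $C\veps+c\veps\log\veps$, with $c>0$. For small $\veps$ this contradicts minimality.

\textbf{2.} Apply section \ref{sec:conv} with $K\equiv0$ and datum $\sigma$. It gives a weak solution $s\mapsto\sigma(s)$ of the system without exchange. By Proposition \ref{prop:weak}.i and (F2),
\[
A_\veps:=\frac1\veps\int_0^\veps\I_x(\sigma(s))\,ds=\frac{\EE(\sigma)-\EE(\sigma(\veps))}\veps,\qquad\liminf_{\veps\to0}A_\veps\geq\I_x(\sigma).
\]
Fix $c\in(0,1)$ and $M>1$. Let $U$ be the set of $(x,e)$ such that $|x|\leq M$, $\kappa(\sigma)\leq M$, and $u\in[1/M,M]$ at both ends of $e$. Put
\[
J=-\kappa(\sigma)\nabla_\G\log u\,\one_U,\qquad Q=\int_U|\nabla_\G\log u|^2\kappa(\sigma),\qquad\rho(s)=(1-c)\sigma(s)+c\Big(\sigma-\frac sc\,\divv_\G J\Big).
\]
Since $|\divv_\G J|\leq C\sigma$, for small $s$ we have $\rho(s)\geq(1-c)\sigma(s)+c\sigma/2$.

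The curve $\rho$ carries a path whose exchange flux is $J$ and whose spatial flux is $1-c$ times that of $\sigma(s)$. The spatial part of $\KK$ is at most $(1-c)\I_x(\sigma(s))$. The exchange part is $\int_UJ^2/\kappa(\rho(s))$. It tends to $Q$ as $s\to0$ by dominated convergence, because $\rho(s)\to\sigma$ in $L^1$ and $\kappa(\rho(s))\geq\frac c2\kappa(\sigma)$. Let $Z_\veps=(1-c)A_\veps+Q$. We obtain
\[
D(\sigma,\rho(\veps))^2\leq\veps^2\big(Z_\veps+o(1)\big).
\]
By convexity of $\EE$,
\[
\EE(\rho(\veps))\leq(1-c)\EE(\sigma(\veps))+c\,\EE\Big(\sigma-\frac\veps c\divv_\G J\Big)=\EE(\sigma)-\veps Z_\veps+O(\veps^2).
\]
Then \eqref{eq:metric} gives $(1-\frac\veps{2r})Z_\veps\leq S\sqrt{Z_\veps+o(1)}+o(1)$, so $\limsup Z_\veps\leq S^2$. Thus $(1-c)\I_x(\sigma)+Q\leq S^2$. Let $c\to0$ and $M\to\infty$, and use Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for the dynamic distance]
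By Proposition \ref{prop:dynslope} and (F2), Proposition \ref{prop:slope} holds for $\Dd$. To obtain Step 4 of section \ref{sec:conv}, join consecutive iterates by minimizing paths of duration $\tau$. A minimizing path has constant $\KK$, for otherwise a change of time would lower its action. So the concatenation has $\KK=(S^\tau)^2$. By \eqref{eq:CE} it has the same limit as $f^\tau$, and Lemma \ref{lem:paths} gives \eqref{eq:liminfK}. The other steps of section \ref{sec:conv} apply without change.

It remains to prove ii.c). By \eqref{eq:DG} and Proposition \ref{prop:dynslope}, for a.e.\ $t$ there is a subsequence along which $\I(f^\tau(t))$ is bounded and $f^\tau(t)\to f(t)$ a.e. At a.e.\ point where $f_g(t)>0=f_{g'}(t)$, both $a=f_g^\tau(t)$ and $b=f_{g'}^\tau(t)$ are eventually positive, by Proposition \ref{prop:dynslope}. Since $\theta(a,b)\geq\min(a,1)\theta(1,b)$, the exchange integrand of $\I(f^\tau(t))$ tends to infinity there. By Fatou's lemma these points form a null set. This is \eqref{eq:fill}, so $f$ is positive.
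\end{proof}

\subsection{Proof of Theorem \ref{thm:concave}}
Here $m_1=m_2$. If $\log(f_0/m)$ is bounded, every weak solution is positive and (U3) holds. This gives uniqueness, and the concave case follows from Theorem \ref{thm:main}. In the other case we exploit that mass can be rearranged into thin layers at almost no cost, and that the layers can exchange mass faster than their average.

\textbf{1. Weak continuity of $D$.} We claim that $D(\rho^k,\rho)\to0$ if $\rho^k\wto\rho$ and $\EE(\rho^k)$ is bounded. The entropy bound gives bounded fourth moments. Suppose, say, that the first fiber of $\rho^k$ has an excess of mass $\delta_k\geq0$ over that of $\rho$; note that $\delta_k\to0$.

Follow the curve $(\rho_1^k\cos^2s,\ \rho_2^k+\rho_1^k\sin^2s)$ until the excess is removed. Its flux is $2\rho_1^k\sin s\cos s$, and its mobility is at least $\theta(1,1)\rho_1^k\sin^2s\cos^2s$. Hence the squared distance covered is at most $C\delta_k$. The resulting fibers have the same masses as those of $\rho$, and converge to them narrowly with bounded fourth moments. They thus converge in the Wasserstein distance, and the Benamou--Brenier formula \cite{BB} on each fiber proves the claim.

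So $D$ is weakly continuous on sublevel sets of $\EE$, and steps exist.

\textbf{2. A larger mobility.} Suppose that $\theta$ is not concave. By continuity and homogeneity there are $(a_1,b_1),(a_2,b_2)\in(0,\infty)^2$ whose midpoint $(a_0,b_0)$ satisfies $a_0+b_0=2$, $a_0\neq b_0$ and $\theta(a_0,b_0)<\frac12\sum_{i=1}^2\theta(a_i,b_i)$. Define
\[
\theta^*(a,b)=\frac12\sum_{i=1}^2\theta\Big(\frac{a_i}{a_0}a,\frac{b_i}{b_0}b\Big),\qquad\I^*(\sigma)=\int_{\{u_1u_2>0\}}|\nabla_\G\log u|^2\theta^*(\sigma_1,\sigma_2)\,dx .
\]
We claim that every step $\sigma=um$ satisfies
\begin{equation}\label{eq:star}
\I_x(\sigma)\leq S^2\qquad\text{and}\qquad\I^*(\sigma)\leq S^2 .
\end{equation}
The first bound is Step 2 of the proof of Proposition \ref{prop:dynslope} with $U=\emptyset$, which does not use concavity.

For the second, let $h=-\nabla_\G\log u$ where $u_1,u_2\in[1/M,M]$, let $h=0$ elsewhere, and put $Q=\int h^2\theta^*(\sigma)$. Let $\sigma^k$ equal $c_k(a_i\sigma_1/a_0,\ b_i\sigma_2/b_0)$ on the layers $\lfloor kx_1\rfloor\equiv i\pmod2$, where $c_k\to1$ normalizes the mass. Then $\sigma^k\wto\sigma$ and $\theta(\sigma^k)\wto\theta^*(\sigma)$. For small $s$, the curves
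\[
\rho^k(s)=\sigma^k-s\,\divv_\G\big(h\theta(\sigma^k)\big)\ \wto\ \rho(s):=\sigma-s\,\divv_\G\big(h\theta^*(\sigma)\big)
\]
satisfy $|\rho^k(s)-\sigma^k|\leq Cs\sigma^k$ and have bounded entropy. Thus $\theta(\rho^k(s))\geq(1-Cs)\theta(\sigma^k)$, and
\[D(\sigma^k,\rho^k(\veps))^2\leq\frac{\veps^2}{1-C\veps}\int h^2\theta(\sigma^k).\]
By Step 1, $D(\sigma,\rho(\veps))^2\leq\veps^2Q/(1-C\veps)$. Also $\EE(\rho(\veps))=\EE(\sigma)-\veps Q+O(\veps^2)$. Now \eqref{eq:metric} gives $Q\leq S^2$, and $M\to\infty$ proves \eqref{eq:star}.

\textbf{3. Conclusion.} Take $f_0=(a_0m_1,b_0m_2)$. Steps 1 and 2 of section \ref{sec:conv} apply, for any choice of minimizers. Let $f$ be any limit as in that Step 2. The functional $\I^*$ is lower semicontinuous in $L^1$. By \eqref{eq:star} and (F2), $\I^*(f(t))$ is therefore bounded by both $\liminf S^\tau(t)^2$ and $\liminf\tilde S^\tau(t)^2$. Then \eqref{eq:DG} gives
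\[
\EE(f(T))+\int_0^T\I^*(f)\,dt\leq\EE(f_0).
\]
The weak solution of \eqref{eq:PDE} is $u=(a(t),b(t))$, where $\dot a=-\dot b=\theta(a,b)\log(b/a)$. Along it $\I^*>\I$ for small $t$, by the choice of $(a_0,b_0)$. In view of Proposition \ref{prop:weak}.i it violates the last inequality, so it is not a limit of the scheme.\qed

\section{The error estimate: proof of Theorem \ref{thm:rate}}\label{sec:rate}

\textbf{1. Regularity of the solution.} The weak solution is unique by (U1) or (U3). It satisfies $0<\lambda\leq u\leq\Lambda$ and
\[
\partial_tu_g=\Delta_xu_g-\nabla_xV_g\cdot\nabla_xu_g+F_g(x,u),\qquad F_g:=m_g^{-1}\sum_{g'}R_{x,g,g'}(u_gm_g,u_{g'}m_{g'}).
\]
After a modification outside $[\lambda,\Lambda]^\G$, the function $F$ is in $C_b^\infty$. Since $u\in L^2(0,T;W^{1,2}(m))$, Duhamel's formula holds:
\[u_g(t)=P_t^gu_g(0)+\int_0^tP^g_{t-s}F_g(\cdot,u(s))\,ds.\]
Here $P^g$ is the semigroup of the diffusion $dX=-\nabla_xV_g(X)\,dt+\sqrt2\,dB$. The derivatives of $X_t$ in its starting point are bounded for $t\leq T$, so $P_t^g$ is bounded on each $C_b^k$, uniformly for $t\leq T$.

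The Picard iterates of Duhamel's formula converge uniformly to $u$. They are bounded in each $C_b^k$, by induction on $k$ and Gronwall's lemma, because the highest derivative enters linearly. So $\log u(t)$ is bounded in each $C_b^k$ for $t\leq T$. The equation then gives $|\partial_tu|+|\partial_t^2u|\leq C(1+|\nabla_xV|^2)$. Hence $\partial_tf$ and $\partial_t^2f$ are bounded in $L^1$. Note also that $m\in W^{2,1}$.

\textbf{2. A backward step from the solution.} Let $t=(n+1)\tau$ and $\psi=\log u(t)$. For small $\tau$ the function
\[\rho:=f(t)-\tau mF(\cdot,u(t))=f(t)-\tau\,\divv_\G\big(\kappa(f(t))\nabla_\G\psi\big)\]
is a probability density, bounded in $W^{2,1}$. For $0\leq s\leq\tau$, let $\rho^s$ be its image on each fiber under $\mathrm{Id}+s\nabla_x\psi$. This curve solves a continuity equation with velocity $\nabla_x\psi\circ(\mathrm{Id}+s\nabla_x\psi)^{-1}$, which is bounded together with its derivatives. Thus $\|\partial_s^2\rho^s\|_{L^1}\leq C$. So $\tilde f:=\rho^\tau$ satisfies, in $L^1$,
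\begin{equation}\label{eq:consistent}
\tilde f=\rho-\tau\,\divv_x(\rho\nabla_x\psi)+O(\tau^2)=f(t)-\tau\partial_tf(t)+O(\tau^2)=f(n\tau)+O(\tau^2).
\end{equation}
Let $c(x,y)=|x-y|^2/(2\tau)$ and $\tilde\gamma_g=(\mathrm{Id}+\tau\nabla_x\psi_g,\mathrm{Id})_\#\rho_g$. For small $\tau$ the function $\psi_g+c(x,\cdot)$ is convex. It is therefore minimized at $y$, for $\tilde\gamma_g$-a.e.\ $(x,y)$.

\textbf{3. Comparison.} Let $\gamma,h,\bar f$ belong to the step from $f_n^\tau$. Put $\psi^\tau=\log(f_{n+1}^\tau/m)$ and $A=\{\psi^\tau>\psi\}\subset\R^d\times\G$. We adapt the contraction argument of \cite{JKT}. On each fiber let
\[
\varphi^\tau(x)=\essinf_z\big(\psi^\tau(z)+c(x,z)\big),\qquad\varphi(x)=\min_z\big(\psi(z)+c(x,z)\big),\qquad A'=\{\varphi^\tau>\varphi\}.
\]
At every Lebesgue point $y$ of $e^{\psi^\tau}$ we have $\varphi^\tau(x)\leq\psi^\tau(y)+c(x,y)$ for all $x$. By \eqref{eq:VI}, equality holds $\gamma$-a.e. Likewise $\varphi(x)\leq\psi(y)+c(x,y)$, with equality $\tilde\gamma$-a.e. It follows that $y\in A$ implies $x\in A'$ for $\gamma$-a.e.\ pair, and that $x\in A'$ implies $y\in A$ for $\tilde\gamma$-a.e.\ pair. Hence
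\begin{equation}\label{eq:JKT}
\int_A(\bar f-\rho)\leq\int_{A'}(f_n^\tau-\tilde f)\leq\tfrac12\|f_n^\tau-\tilde f\|_{L^1}.
\end{equation}
For a.e.\ $x$,
\[
\sum_g\big(f_{n+1}^\tau-f(t)\big)_+=\sum_g\one_A(\bar f-\rho)+\sum_e\nabla_\G\one_A\big[h\kappa(f_n^\tau)+\tau\kappa(f(t))\nabla_\G\psi\big].
\]
Where $\nabla_\G\one_A\neq0$, the density $f_{n+1}^\tau$ is positive at one end of the edge. By Lemma \ref{lem:VI}.i, either $\kappa(f_n^\tau)=0$ or $h=-\tau\nabla_\G\psi^\tau$ there. Since $\nabla_\G\one_A\,\nabla_\G(\psi^\tau-\psi)\geq0$, each term of the last sum is at most $\tau|\nabla_\G\psi|\,|\kappa(f_n^\tau)-\kappa(f(t))|$.

This bound vanishes for $\theta=e^{-W}$. For a homogeneous nondecreasing mobility we use
\[
|\theta(a',b')-\theta(a,b)|\leq\theta(a,b)\max\big(|a'/a-1|,|b'/b-1|\big),
\]
and the fact that the components of $f(t)$ are comparable to one another. In both cases, integrating in $x$ and using \eqref{eq:JKT}, we get
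\[
\|f_{n+1}^\tau-f(t)\|_{L^1}\leq\|f_n^\tau-\tilde f\|_{L^1}+C\tau\|f_n^\tau-f(t)\|_{L^1}.
\]
By \eqref{eq:consistent}, the errors $\delta_n=\|f_n^\tau-f(n\tau)\|_{L^1}$ satisfy $\delta_{n+1}\leq(1+C\tau)\delta_n+C\tau^2$, and $\delta_0=0$. Thus $\delta_n\leq C_T\tau$ for $n\tau\leq T+1$. Since $f$ is Lipschitz in time with values in $L^1$, the theorem follows.\qed

\section{Summary and discussion}\label{sec:summary}

The static cost of \cite{GM} leads to \eqref{eq:PDE} for every mobility satisfying Assumption \ref{ass} and every datum of finite entropy. The dynamic distance does the same under condition (C). Whenever both limits are positive and Theorem \ref{thm:unique} applies, the two transport problems generate the same flow. For mobilities that are not concave they need not, and it is then the static cost that agrees with the formal Riemannian calculus.

Three questions are left open. First, for an arbitrary mobility and an arbitrary datum we obtain convergence only along subsequences, because we do not know whether positive solutions are unique outside the cases (U1)--(U3). Second, our error estimate covers only the static scheme with smooth data. Third, Theorem \ref{thm:concave} shows that the dynamic scheme for a non-concave mobility can dissipate entropy faster than \eqref{eq:PDE}, but it does not identify the limiting equation.

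\end{document}
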